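\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\spinct}{\mathfrak{t}}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\mCP}{\overline{\mathbb{CP}}^2}
\newcommand{\Int}{\operatorname{int}}

\title{Seifert surfaces and the genus bound for $\tau$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Ozsv\'ath--Szab\'o inequality relating
$\tau(K)$ to the genus and homology class of a surface bounded by $K$ in a
negative-definite four-manifold. Blowing up points of the surface leaves
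the inequality unchanged, and after suitable blow-ups all of the genus is
carried by a Seifert surface in a rational homology sphere. The inequality
then follows by comparing the correction terms of two large surgeries.
\end{abstract}

\section{Introduction}

A knot $K\subset S^3$ determines a filtration of the Heegaard Floer complex
$\CFa(S^3)$ by subcomplexes $\Filt(K,m)$, $m\in\Z$. The invariant $\tau(K)$
of Ozsv\'ath--Szab\'o~\cite{FourBall} and Rasmussen~\cite{RasThesis} is the
least $m$ such that some cycle in $\Filt(K,m)$ is non-zero in
$\HFa(S^3)\cong\Z$.

The purpose of this note is to give a simpler proof of the main theorem
of~\cite{FourBall}. To state it, let $W$ be a smooth, compact, oriented
four-manifold with $\partial W=S^3$ and $b_1(W)=b_2^+(W)=0$. By Donaldson's
theorem~\cite{Donaldson}, $H_2(W;\Z)/\mathrm{Tors}$ has a basis
$e_1,\dots,e_b$ with $e_i\cdot e_j=-\delta_{ij}$, unique up to order and
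signs. A properly embedded, oriented surface $\Sigma$ has a class in
$H_2(W,\partial W)\cong H_2(W)$. If $[\Sigma]=\sum s_ie_i$ modulo torsion,
put $\big|[\Sigma]\big|=\sum|s_i|$.

\begin{theorem}[Theorem 1.1 of~\cite{FourBall}]
\label{thm:Main}
For $W$ as above, every smooth, properly embedded, oriented surface
$\Sigma\subset W$ whose boundary is a knot $K$ satisfies
$$2\tau(K)+\big|[\Sigma]\big|+[\Sigma]\cdot[\Sigma]\leq 2g(\Sigma).$$
\end{theorem}

For $W=B^4$, this says that $\tau(K)$ is at most the four-ball genus of $K$.

When $\Sigma$ is a pushed-in Seifert surface, the theorem follows from a
three-dimensional fact: knot Floer homology vanishes above the Seifert
genus. We reduce the general case to this fact. Blowing up a point of
$\Sigma$ adds one to $\big|[\Sigma]\big|$ and subtracts one from
$[\Sigma]\cdot[\Sigma]$, so at no cost we may separate $\Sigma$ from any
disk which crosses it. In this way we arrange that, outside a rational
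homology ball $B$, the surface is an annulus joining $K$ to a knot
$J\subset\partial B$ of Seifert genus at most $g(\Sigma)$. The annulus gives
a negative-definite cobordism from a large surgery on $J$ to a large surgery
on $K$, and the correction term inequality for this cobordism proves the
theorem.

The proof in~\cite{FourBall} decomposes one cobordism in two ways and
compares the induced maps on $\HFa$. It needs the large surgery formula and
the theory of negative-definite cobordisms, as we do. It also needs the
composition law and blow-up formula for cobordism maps, a vanishing theorem
obtained from the graded Floer homology of circle bundles over surfaces,
and a separate argument in genus zero using the K\"unneth formula. Here
these further ingredients are replaced by the Seifert genus bound and one
general position argument. The strategy of~\cite{FourBall} was extended to
other four-manifolds by Raoux~\cite{Raoux} and by Hedden and
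Raoux~\cite{HeddenRaoux}. Zemke~\cite{Zemke} gave another proof, which rests
on the functoriality of link Floer homology and its grading formulas.
Sarkar's combinatorial proof~\cite{Sarkar} covers the case $W=B^4$.

Section~\ref{sec:Review} states the three results from Floer theory that we
quote. None of them concerns surfaces in four-manifolds, and no result
of~\cite{FourBall} is used. The proof is in Section~\ref{sec:Proof}.

\vskip.2cm
\noindent{\bf Remarks}\quad
Bounding the four-ball genus by correction terms of surgeries is an idea of
Rasmussen~\cite{RasThesis,RasGT}; the argument of~\cite{RasGT} passes
through circle bundles over surfaces. Lemma~\ref{lemma:Handle} below is a
form of the inequalities $\tau\leq\nu^+\leq g$ of Hom and Wu~\cite{HomWu},
and we include its proof. Applying correction terms to the complement of an
embedded knot trace is also familiar; see~\cite{BL,SatoTwist}. The closest
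precedent for our geometric step is due to
Sato~\cite[proof of Theorem~1.5]{SatoGenus}, who removes the singularities
of a ribbon surface in $S^3$ by full twists of linking number one.
Proposition~\ref{prop:Seifert} is a counterpart of that construction in an
arbitrary $W$, where no ribbon picture is available. This proposition, and
its use to prove Theorem~\ref{thm:Main}, are the contribution of this note.

\section{Properties of correction terms}
\label{sec:Review}

Manifolds are smooth, compact, connected and oriented. (A disconnected
$\Sigma$ can be tubed together without changing its homology class or total
genus.) We tensor all Floer complexes with $\Q$. This does not affect
$\tau$, since $\HFa(S^3;\Z)$ is torsion-free. Restrictions of a $\SpinC$
structure are denoted by the same letter.

\subsection{Negative-definite cobordisms}

Let $Y$ be a rational homology three-sphere with a $\SpinC$ structure
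$\spinct$. Then $HF^\infty(Y,\spinct)\cong\Q[U,U^{-1}]$, with $U$ of degree
$-2$. The correction term $d(Y,\spinct)$ is the least degree in which
$HF^\infty(Y,\spinct)\to HF^+(Y,\spinct)$ is non-zero. One has $d(S^3)=0$.

\begin{theorem}[Theorem 9.6 of~\cite{AbsGraded}]
\label{thm:Definite}
If $M$ is a cobordism from $Y_1$ to $Y_2$, both rational homology spheres,
and $b_2^+(M)=0$, then every $\spinc\in\SpinC(M)$ satisfies
$$c_1(\spinc)^2+b_2(M)\leq 4d(Y_2,\spinc)-4d(Y_1,\spinc).$$
\end{theorem}

The statement in~\cite{AbsGraded} has connected boundary. To obtain this
form, delete a neighborhood of an arc from $Y_1$ to $Y_2$, and use that $d$
changes sign with orientation and is additive under connected sums
\cite[Proposition~4.2 and Theorem~4.3]{AbsGraded}.

\subsection{Knots and large surgeries}

Let $J\subset Y$ be a knot bounding an oriented Seifert surface $F$, and let
$C=CFK^\infty(Y,J,\spinct)$ be its knot complex~\cite{Knots}. This is
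$CF^\infty(Y,\spinct)$ with a $\Z\oplus\Z$ filtration $(i,j)$. It is finitely
generated over $\Q[U,U^{-1}]$, and $U$ lowers both $i$ and $j$ by one. We
write $C\{\cdots\}$ for the subquotient spanned by the generators satisfying
the indicated condition. Thus $C\{i\geq0\}=CF^+(Y,\spinct)$ and
$C\{i=0\}=\CFa(Y,\spinct)$, and the part of $C$ at a single level $(i,j)$
has homology $\HFKa(Y,J,\spinct,j-i)$. For $Y=S^3$ we have
$\Filt(J,m)=C\{i=0,\ j\leq m\}$.

\begin{theorem}[Theorem 5.1 of~\cite{Knots}]
\label{thm:SeifertBound}
$\HFKa(Y,J,\spinct,k)=0$ for $k>g(F)$.
\end{theorem}

(If $F$ is a disk, then $J$ is unknotted and this is immediate.)

For $m\in\Z$, consider the quotient complex
$$A_m=C\big/C\{i<0,\ j<m\},$$
with the grading inherited from $C$. Let $d(A_m)$ be the least degree in
which $H_*(C)\to H_*(A_m)$ is non-zero.

For $n>0$, let $T$ be the cobordism from $Y$ to $Y_n(J)$ given by an
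$n$-framed two-handle along $J$. The core of the handle caps off $F$ to a
closed surface $\widehat F$ of square $n$. For each $m$, the structure
$\spinct$ has a unique extension $\spinct_m$ over $T$ with
\begin{equation}
\label{eq:Extension}
\langle c_1(\spinct_m),[\widehat F]\rangle+n=2m.
\end{equation}

\begin{theorem}[Large surgeries, Section 4 of~\cite{Knots}]
\label{thm:Large}
For fixed $Y$, $J$, $\spinct$ and $m$, and all sufficiently large $n$,
$$4d(Y_n(J),\spinct_m)=4d(A_m)+\frac{(2m-n)^2}{n}-1.$$
\end{theorem}

This is the numerical content of the isomorphism of $\Q[U]$-modules
$HF^+(Y_n(J),\spinct_m)\cong H_*(A_m)$ in~\cite[Theorem~4.4]{Knots}; see
also~\cite[Theorem~4.1]{RatSurg}. The isomorphism identifies the projection
$A_m\to C\{i\geq0\}$ with the map of the reversed cobordism $-T$. That map
has degree $\frac14\big(1-(2m-n)^2/n\big)$, which accounts for the shift.

\section{Proof of Theorem~\ref{thm:Main}}
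\label{sec:Proof}

We first restate the results above in terms of a single number attached to a
four-manifold. Next we show how blow-ups produce a Seifert surface from
$\Sigma$. The theorem is deduced in the last subsection.

\subsection{A four-dimensional criterion}

For a four-manifold $X$ bounded by a rational homology sphere, and
$\spinc\in\SpinC(X)$, define
$$\delta(X,\spinc)=4d(\partial X,\spinc)-c_1(\spinc)^2+\sigma(X).$$
The quantities $c_1^2$, $\sigma$ and $b_2^+$ are additive under gluing along
rational homology spheres. Hence, if $Z\subset\Int X$ is another such
four-manifold, Theorem~\ref{thm:Definite} applied to $X-\Int Z$ says that
\begin{equation}
\label{eq:Monotone}
\delta(Z,\spinc)\leq\delta(X,\spinc)
\qquad\text{whenever}\qquad b_2^+(Z)=b_2^+(X).
\end{equation}

Given a knot $J\subset\partial X$ with Seifert surface $F\subset\partial X$,
let $X_n(J)$ be the result of attaching an $n$-framed two-handle to $X$
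along $J$. Let $\spinc_m$ be the extension of $\spinc$ over $X_n(J)$
specified by Equation~\eqref{eq:Extension}.

\begin{lemma}
\label{lemma:Handle}
Fix $X$, $\spinc$, $J$ and $m$. For all sufficiently large $n$:
\begin{itemize}
\item[\rm(a)] if $m\geq g(F)$, then
$\delta(X_n(J),\spinc_m)=\delta(X,\spinc)$;
\item[\rm(b)] if $\partial X=S^3$ and
$\delta(X_n(J),\spinc_m)\geq\delta(X,\spinc)$, then $\tau(J)\leq m$.
\end{itemize}
\end{lemma}

\begin{proof}
The handle adds $(2m-n)^2/n$ to $c_1^2$ and one to $\sigma$. So by
Theorem~\ref{thm:Large},
$$\delta(X_n(J),\spinc_m)-\delta(X,\spinc)=4d(A_m)-4d(\partial X,\spinc).$$

(a) The kernel of $A_m\to C\{i\geq0\}$ is the finite-dimensional complex
$C\{i<0,\ j\geq m\}$. Each of its levels has $j-i>g(F)$, so it is acyclic by
Theorem~\ref{thm:SeifertBound}. Therefore $d(A_m)=d(\partial X,\spinc)$.

(b) The hypothesis says that $d(A_m)\geq0$. A generator of $H_{-2}(C)$ thus
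vanishes in $H_*(A_m)$, and so is represented by a cycle in
$C\{i<0,\ j<m\}$. Applying $U^{-1}$ gives a cycle in $C\{i\leq0,\ j\leq m\}$
which generates $H_0(C)$. Its image in $C\{i\geq0\}$ lies in
$$\Filt(J,m)\subset\CFa(S^3)\subset CF^+(S^3).$$
This image is non-zero in $HF^+(S^3)$, because $d(S^3)=0$. Hence it is
non-zero in $\HFa(S^3)$, and $\tau(J)\leq m$.
\end{proof}

\subsection{From slice surfaces to Seifert surfaces}

To blow up a point of $\Sigma$, choose an oriented chart $\C^2$ centered
there in which $\Sigma$ is the first coordinate axis, blow up the origin,
and replace $\Sigma$ by its proper transform. This replaces $W$ by $W\#\mCP$
and $[\Sigma]$ by $[\Sigma]-e$, where $e$ is the exceptional class. It
changes none of $K$, $g(\Sigma)$ and
$\big|[\Sigma]\big|+[\Sigma]\cdot[\Sigma]$.

If a disk crosses $\Sigma$ transversally at the point, with either sign, we
can choose the chart so that the disk is the second axis, disregarding its
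orientation. Its proper transform is again a disk, and the intersection
point has disappeared.

\begin{prop}
\label{prop:Seifert}
Let $W$ and $\Sigma$ be as in Theorem~\ref{thm:Main}. After blowing up
finitely many points of $\Sigma$, there is a rational homology ball
$B\subset\Int W$ such that $\Sigma$ meets $\partial B$ transversally in a
knot $J$, and
\begin{itemize}
\item $\Sigma-\Int B$ is an annulus from $J$ to $K$;
\item $J$ bounds a Seifert surface $F\subset\partial B$ of genus $g(\Sigma)$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\Sigma=\Sigma_0\cup_J R$, where the annulus $R$ is a collar of $K$ in
$\Sigma$. Let $N_0\cong\Sigma_0\times D^2$ be the part of a tubular
neighborhood of $\Sigma$ lying over $\Sigma_0$, with corners rounded. In
$\partial N_0$, the knot $J=\partial\Sigma_0\times\{0\}$ bounds the surface
$$F=\big(\partial\Sigma_0\times[0,1]\big)\cup\big(\Sigma_0\times\{1\}\big),$$
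where $[0,1]$ is a radius of $D^2$. This surface has genus $g(\Sigma)$. It
remains to kill the rational first homology of $N_0$ by adding handles which
avoid $F$ and $R$.

The manifold $N_0$ consists of a zero-handle and $2g(\Sigma)$ one-handles.
Build $W$ from $N_0$ by attaching handles of index one, two and three, in
that order. By general position, the cores of the new one-handles, and hence
these handles themselves, may be assumed to miss $F$ and $R$. Let $N$ be
their union with $N_0$.

Since $b_1(W)=0$, the attaching circles of the two-handles span $H_1(N;\Q)$.
Choose some of them which form a basis. They bound disjoint core disks
$D_1,\dots,D_r$ in $W-\Int N$. Since $F$ has non-empty boundary, it can be
shrunk by an isotopy of $\partial N$ into any neighborhood of a spine, and a
generic link in a three-manifold misses a given graph. So we can isotope the
disks, keeping them disjoint and properly embedded in $W-\Int N$, until
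their boundaries miss $F$. (The boundaries may cross $J$ during this
isotopy.) After a small perturbation, the disks meet $R$ transversally in
finitely many interior points.

Blow up these points. The disks are now disjoint from both $F$ and $R$. Let
$B$ be the union of $N$ with thin tubular neighborhoods of the disks. Then
$\Sigma\cap B=\Sigma_0$ and $F\subset\partial B$. Up to homotopy, $B$ is a
connected graph with two-cells attached along a basis for its rational first
homology, so it is a rational homology ball.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}

Blowing up points of $\Sigma$ preserves the hypotheses of the theorem and
both sides of the inequality. We may therefore fix $B$, $J$ and $F$ as in
Proposition~\ref{prop:Seifert}. Put $g=g(\Sigma)$, and define $m$ by
$$2m=2g-\big|[\Sigma]\big|-[\Sigma]\cdot[\Sigma].$$
This is an integer, since each $|s_i|-s_i^2$ is even. We must show that
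$\tau(K)\leq m$.

Every characteristic vector is, modulo torsion, the first Chern class of a
$\SpinC$ structure. Thus we can choose $\spinc\in\SpinC(W)$ with
$\langle c_1(\spinc),e_i\rangle=\pm1$ for all $i$, with signs such that
$\langle c_1(\spinc),[\Sigma]\rangle=\big|[\Sigma]\big|$. Then
$c_1(\spinc)^2=\sigma(W)$, so $\delta(W,\spinc)=0$.

For large $n$, consider $W_n(K)$ with the $\SpinC$ structure $\spinc_m$. The
annulus $\Sigma-\Int B$ and the core of the new two-handle together form a
disk $D$ with boundary $J$. Let $Z\subset\Int W_n(K)$ be the union of $B$
and a tubular neighborhood of $D$. Then $Z=B_{n'}(J)$, where $n'$ is the
square of $\widehat F=F\cup D$.

Let $\widehat S$ be a Seifert surface for $K$ capped off by the core of the
handle, so that $[\widehat S]\cdot[\widehat S]=n$ and
$[\widehat S]\cdot[\Sigma]=0$. The surfaces $F$ and $\Sigma\cap B$ differ by
a cycle in the rational homology ball $B$, so
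$[\widehat F]=[\Sigma]+[\widehat S]$ in rational homology. Hence
$n'=n+[\Sigma]\cdot[\Sigma]$, and
$$\langle c_1(\spinc_m),[\widehat F]\rangle+n'
=\big|[\Sigma]\big|+(2m-n)+n+[\Sigma]\cdot[\Sigma]=2g.$$
In other words, the restriction of $\spinc_m$ to $B_{n'}(J)$ is the extension
$(\spinc|_B)_g$.

The data $B$, $J$, $\spinc$ and $m$ were fixed before $n$. So we can take $n$
large enough that $n$ and $n'$ are positive and Lemma~\ref{lemma:Handle}
applies to both $B_{n'}(J)$ and $W_n(K)$. Both of these manifolds have
$b_2^+=1$, and we obtain
$$\delta(W,\spinc)=0\leq\delta(B,\spinc)=\delta(Z,\spinc_m)
\leq\delta(W_n(K),\spinc_m).$$
Here the first inequality is~\eqref{eq:Monotone} for a small four-ball in
$B$, the middle equality is Lemma~\ref{lemma:Handle}(a), and the last
inequality is~\eqref{eq:Monotone} for $Z\subset W_n(K)$. By
Lemma~\ref{lemma:Handle}(b), $\tau(K)\leq m$. \qed

\vskip.2cm
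\noindent{\bf Remark}\quad
The argument shows that $d(A_m)\geq0$ for the knot $K$. The least $m$ with
this property is the invariant $\nu^+(K)$ of~\cite{HomWu}, taken here with
rational coefficients. So the same proof gives Theorem~\ref{thm:Main} with
$\nu^+$ in place of $\tau$.

\end{document}
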